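\documentclass[10pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bT}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Risk}{\operatorname{Risk}}

\title{Causal inference under interference:\\ optimal rates for polynomial time estimation}
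\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately causal effects can be estimated in polynomial time from one observed network, in the Ising chain-graph model with arbitrary interactions. Bhattacharya and Sen showed that these effects are hard to evaluate from the model alone. We give the algorithm the data as well. Suppose that $n$ units are treated independently with probability $p$, the effects are defined under the uniform allocation, and the absolute error is averaged over the treatment parameter. With unlimited computation, the direct and indirect effects are estimable at the rate $n^{-1/2}$. If $\mathsf{NP}\not\subseteq\mathsf{BPP}$, the optimal polynomial time rate for the direct effect is
$n^{-1/4}+|p-1/2|^{1/2}$,
and no polynomial time estimator of the indirect effect is uniformly consistent. The bounds match up to constants. The optimal polynomial time rate is attained, at every temperature, by a contrast of treated and untreated outcomes which ignores the network. It is also the information-theoretic rate when the interactions are arbitrary and unknown.
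\end{abstract}

\section{Introduction}

Chain-graph models~\cite{TFS} describe populations in which the outcome of a unit responds to the outcomes of its peers. When this response is strong, the outcome law can have several phases, and simulation becomes slow. Bhattacharya and Sen~\cite{BS25} asked whether causal effects can still be estimated efficiently in this low temperature regime. They gave algorithms for dense and for Gaussian interaction matrices. Under a complexity assumption, they also ruled out a \emph{universal} algorithm, one which works for all matrices.

The algorithm in their lower bound receives the interaction matrix and the parameter, but no data. A statistician also receives a draw from the outcome law, and such a draw may be hard to generate. The lower bound therefore leaves the statistical problem open. We resolve that problem here, with sharp rates.

There are $n$ units, with treatments $\bT\in\{\pm1\}^n$, outcomes $\bY\in\{\pm1\}^n$ and potential outcomes $\bY(\bt)$. Let $\bar\bT$ be uniform on $\{\pm1\}^n$. As in~\cite{HH,TFS,BS25}, the direct and indirect effects are
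\[
\DE=\frac1n\sum_{i=1}^n\E\big[Y_i(1,\bar\bT_{-i})-Y_i(-1,\bar\bT_{-i})\big],\qquad
\IE=\frac1n\sum_{i=1}^n\E\big[Y_i(-1,\bar\bT_{-i})-Y_i(-\one)\big].
\]
We assume consistency, positivity and no unmeasured confounding, so that the law of $\bY(\bt)$ is given by the outcome model. Our main model is
\begin{equation}\label{eq:model}
f(\by\mid\bt)=\frac1{Z_n(\tau,\bt)}\exp\Big(\frac12\by^\top\bA\by+\tau\,\bt^\top\by\Big).
\end{equation}
Here $\bA$ is a known symmetric matrix with zero diagonal, and $\tau\in[-B,B]$ is unknown. This is the model of~\cite{BS25} with the covariate coefficient set to zero. Our universal estimator is analyzed in the larger model
\begin{equation}\label{eq:general}
f(\by\mid\bt,\mathbf x)=\frac1{Z_n(\tau,\bt,\mathbf x)}\exp\Big(\cH(\by)+\sum_{i=1}^n y_i\big(\tau t_i+\theta(x_i)\big)\Big),
\end{equation}
where $\cH:\{\pm1\}^n\to\mathbb R$ is arbitrary, $\theta$ is a bounded function, and the covariates $X_i$ are i.i.d. We ask:
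\begin{center}
\emph{How accurately can a universal polynomial time algorithm estimate causal effects from data?}
\end{center}

\noindent\textbf{Our contributions:} Let units be treated independently with probability $p$. The optimal rates for the risk in Definition~\ref{def:risk} are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & Direct effect & Indirect effect\\
\midrule
Unlimited computation & $n^{-1/2}$ & $n^{-1/2}$\\
Polynomial time, if $\mathsf{NP}\not\subseteq\mathsf{BPP}$ & $n^{-1/4}+|p-\tfrac12|^{1/2}$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
\begin{itemize}
\item[(i)] \textbf{The statistical benchmark:} On every network of bounded operator norm, both effects are $\sqrt n$-estimable and have valid confidence intervals of average length $O(n^{-1/2})$ (Theorem~\ref{thm:stat}).
\item[(ii)] \textbf{A universal estimator:} One balanced experiment removes the barrier of~\cite{BS25} for the direct effect. A linear time estimator has risk $O(n^{-1/4})$, with no restriction on the strength, sign, order or density of the interactions (Theorem~\ref{thm:upper}).
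\item[(iii)] \textbf{A sharp computational barrier:} Our main result (Theorem~\ref{thm:hard}) shows that no polynomial time method improves on this estimator by more than a constant factor, for any $p$. Uniformly consistent estimation is intractable for the direct effect if $p\neq1/2$ is fixed, and for the indirect effect for every $p$.
\item[(iv)] \textbf{Unknown interactions:} If $\cH$ is unknown, the same estimator is rate optimal with no computational assumption (Theorem~\ref{thm:unknown}). So in the worst case, knowledge of the network cannot improve the rate in polynomial time.
\end{itemize}

\noindent\textbf{Prior work:} S\"avje, Aronow and Hudgens~\cite{SAH} proved that the Horvitz--Thompson estimator is consistent under restricted interference. Their condition counts the pairs of units influenced by a common treatment, and in~\eqref{eq:model} this typically includes every pair in a connected network. Dense interference has been treated under graphon, graph limit and random matrix assumptions~\cite{LW,PW,SB}. A design-based minimax theory is developed in~\cite{KHS}. The algorithms of~\cite{BS24,BS25} need high temperature or special matrices.

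Without data, hardness is known for free energies~\cite{Kun,GKK} and for averages~\cite{GSV} of spin systems. Closest in technique to our lower bound are the results of Bez\'akov\'a et al.~\cite{BBCSV} and Blanca et al.~\cite{BCSV} on identity testing. From them we take the idea of placing a hard instance in one phase of a model and simulating data from another. Our additional task is to keep the two phases balanced over a whole interval of parameters, while their causal effects differ as much as convexity allows. Statistical lower bounds from worst-case assumptions are also known for sparse regression~\cite{ZWJ} and PAC learning~\cite{BKST}.

The upper bounds use familiar tools: Chatterjee's moment bound for pseudo-likelihood~\cite{Cha}, and the convexity argument for self-averaging from spin glass theory~\cite[Chapter 3]{Pan}. The lower bound uses the first order transition of the random field Curie--Weiss model, found by Aharony~\cite{Aha}.

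\noindent\textbf{Notation:} $\|\bA\|$ is the operator norm. $\mathcal A_n(L)$ is the set of symmetric matrices with zero diagonal and $\max_i\sum_j|A_{ij}|\le L$; these satisfy $\|\bA\|\le L$. We write $x_+=\max(x,0)$. The letters $c,C$ denote positive constants independent of $n$, which may change between lines.

\noindent\textbf{Structure:} Section~\ref{sec:results} states the results, and Section~\ref{sec:disc} discusses their limits. Section~\ref{sec:proofs} contains the proofs. Two lemmas on Curie--Weiss models are proved in the Appendix.

\section{Our results}\label{sec:results}

Let $F(\tau)=\E\log Z_n(\tau,\bar\bT,\bX)$, omitting $\bX$ in model~\eqref{eq:model}. We use the following form of~\cite[Lemma 1.1]{BS24}.

\begin{lemma}\label{lem:rep}
In model~\eqref{eq:general}, $\DE(\tau)=\frac2nF'(\tau)$. In model~\eqref{eq:model},
\[
\IE(\tau)=\frac1n\,\partial_\tau\log Z_n(\tau,\one)-\frac12\DE(\tau).
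\]
The functions $\frac12\DE$ and $\frac1n\partial_\tau\log Z_n(\tau,\one)$ are nondecreasing, with values in $[-1,1]$.
\end{lemma}
\begin{proof}
Conditioning on $\bar T_i$ gives $\DE=\frac2n\E[\bar\bT^\top\bY(\bar\bT)]$ and $\E Y_i(-1,\bar\bT_{-i})=\E[(1-\bar T_i)Y_i(\bar\bT)]$. Model~\eqref{eq:model} is invariant under $(\bt,\by)\mapsto(-\bt,-\by)$, so $\E Y_i(\bar\bT)=0$ and $\E Y_i(-\one)=-\E Y_i(\one)$. Finally, $\log Z_n$ is convex in $\tau$, and its derivative is the mean of $\bt^\top\bY$.
\end{proof}

The \emph{Bernoulli$(p)$ design} has i.i.d.\ treatments with $\PP(T_i=1)=p\in(0,1)$. We allow $p$ to depend on $n$.

\begin{definition}\label{def:risk}
For given interactions and design, the risk of an estimator of $\DE$ is
\[
\Risk(\widehat\DE)=\frac1{2B}\int_{-B}^B\E_\tau\big|\widehat\DE-\DE(\tau)\big|\,d\tau .
\]
The risk of an estimator of $\IE$ is defined in the same way.
\end{definition}

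\begin{remark}
We take the worst case over networks, but average over $\tau$. At low temperature the effects can develop jumps in $\tau$ as $n\to\infty$; Lemma~\ref{lem:transition} gives an example. Averaging prevents a few exceptional parameters from determining the answer. A lower bound on this risk is also a lower bound on the worst case over $\tau$.
\end{remark}

\subsection{Estimation with unlimited computation}

\begin{theorem}\label{thm:stat}
Consider model~\eqref{eq:model} with $\|\bA\|\le L$, under any design. There are estimators with
\[
\Risk(\widehat\DE)+\Risk(\widehat\IE)\le C(B,L)\,n^{-1/2}.
\]
For each $\gamma\in(0,1)$, both effects have confidence intervals with coverage at least $1-\gamma$ at every $\tau\in[-B,B]$. Their expected length, averaged over $\tau$, is at most $C(B,L)(\gamma n)^{-1/2}$. If $L\ge1$, every estimator of either effect has worst-case risk at least $cn^{-1/2}$ over $\mathcal A_n(L)$ for large $n$.
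\end{theorem}

\begin{remark}
These procedures evaluate the effects at estimated values of $\tau$. Monte Carlo does this in polynomial time whenever~\eqref{eq:model} can be sampled efficiently. By~\cite{KLR}, this includes the dense matrices $|A_{ij}|\le C/n$ at every temperature, since they have $O(1)$ eigenvalues outside $[-1/4,1/4]$.
\end{remark}

\subsection{A universal estimator}

Consider the contrast
\begin{equation}\label{eq:contrast}
\widehat\DE_0=\frac2n\sum_{i=1}^nT_iY_i .
\end{equation}
For $p=1/2$ this is the Horvitz--Thompson estimator. Given any conditional law of $\bT$ given $\bX$, define its \emph{imbalance}
\[
\Delta=\inf\frac1n\sum_{i=1}^n\PP(T_i\ne\bar T_i).
\]
The infimum is over couplings of $(\bT,\bX)$ with a uniform $\bar\bT$ that is independent of $\bX$. The Bernoulli$(p)$ design has $\Delta=|p-1/2|$. Conditionally independent treatments with propensity score $e$ have $\Delta=\E|e(X_1)-1/2|$.

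\begin{theorem}\label{thm:upper}
Consider model~\eqref{eq:general} under a design of imbalance $\Delta$. There is $C=C(B,\|\theta\|_\infty)$, independent of $\cH$, such that for all $\tau\in[-B,B]$ and $w\in(0,1]$,
\begin{equation}\label{eq:pointwise}
\E_\tau\big|\widehat\DE_0-\DE(\tau)\big|\le \DE(\tau+w)-\DE(\tau-w)+\frac Cw\big(n^{-1/2}+\Delta\big).
\end{equation}
Consequently $\Risk(\widehat\DE_0)\le C(n^{-1/4}+\Delta^{1/2})$.
\end{theorem}

\begin{remark}
If $\Delta\to0$ and $F/n$ converges pointwise, then~\eqref{eq:pointwise} gives consistency at every $\tau$ where the limit is differentiable. This excludes at most countably many values.
\end{remark}

\subsection{Computational hardness given the data}

A \emph{polynomial time estimator} is a randomized polynomial time algorithm whose input is $(\bA,\bT,\bY)$, with $\bA$ rational. In the next theorem, $p=p_n$ is any rational sequence computable in time polynomial in $n$.

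\begin{theorem}\label{thm:hard}
There is an absolute constant $L$, and for each $B\ge1$ a constant $c>0$, such that the following holds if $\mathsf{NP}\not\subseteq\mathsf{BPP}$. Consider model~\eqref{eq:model} under the Bernoulli$(p)$ design.
\begin{itemize}
\item[(i)] Every polynomial time estimator of the direct effect satisfies, for infinitely many $n$,
\[
\sup_{\bA\in\mathcal A_n(L)}\Risk(\widehat\DE)\ge c\,\big(n^{-1/4}+|p-\tfrac12|^{1/2}\big).
\]
\item[(ii)] Every polynomial time estimator of the indirect effect satisfies, for infinitely many $n$,
\[
\sup_{\bA\in\mathcal A_n(L)}\Risk(\widehat\IE)\ge c .
\]
\end{itemize}
\end{theorem}

\begin{remark}[Origin of the exponent]
Let $p=1/2$. Our network has an easy phase and a hard phase. Their log-weights differ by $O(\sqrt n)$, which is the size of the fluctuations caused by $\bT$. Each phase therefore prevails with probability bounded away from zero. The hard phase prevails more than half the time if a given graph has a large cut, and less than half the time if it has none.

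The direct effect averages the $\tau$-derivatives of the two log-weights. We give each log-weight about $n^{1/4}$ kinks, at interlaced values of $\tau$, where its slope jumps by about $n^{3/4}$. The log-weights stay within $O(\sqrt n)$ of each other, but their slopes differ by order $n^{3/4}$ on a set of constant length. Estimating $\DE$ to within $o(n^{-1/4})$ thus reveals the probability of the hard phase. A good estimator must do so even when its data come from the easy phase, and such data can be simulated.
\end{remark}

\subsection{Unknown interactions}

\begin{theorem}\label{thm:unknown}
Let $B\ge1$, and consider model~\eqref{eq:general} with $\theta=0$ under the Bernoulli$(p)$ design. There is $c=c(B)>0$ such that, for all large $n$, every estimator based on $(\bT,\bY)$ satisfies
\[
\sup_{\cH}\Risk(\widehat\DE)\ge c\,\big(n^{-1/4}+|p-\tfrac12|^{1/2}\big).
\]
\end{theorem}

\section{Discussion and Future directions}\label{sec:disc}

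\begin{enumerate}
\item[(i)] Design: With unlimited computation, the choice of $p$ does not affect the rate. In polynomial time it is decisive. An experiment run at the allocation of interest produces a sample that the analyst may be unable to compute. For other allocations, structural assumptions such as those of~\cite{BS25} are necessary.
\item[(ii)] Smaller classes: Our hard networks have bounded row sums, but unbounded degrees and interactions of both signs. We do not determine the rate for bounded degree networks, or the smallest $L$ at which the gap appears. The condition $B\ge1$ comes from the particular phase transition we use.
\item[(iii)] Uncertainty quantification: Theorem~\ref{thm:upper} and Markov's inequality give polynomial time intervals of length $O(n^{-1/4}+\Delta^{1/2})$, whose coverage holds on average over $\tau$. We do not know whether universal polynomial time intervals of vanishing average length can have coverage at every $\tau$.
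\end{enumerate}

\section{Proofs}\label{sec:proofs}

We repeatedly use a consequence of the Efron--Stein inequality~\cite[Corollary 3.2]{BLM}. If a function of $k$ independent variables changes by at most $2b$ when one variable is changed, then its variance is at most $kb^2$.

\subsection{Proof of Theorem~\ref{thm:stat}}

Condition on $\bT=\bt$. Let $\hat\tau$ maximize the pseudo-likelihood over $[-B,B]$. Its score is
\[
S(\tau)=\sum_it_i(Y_i-\tanh h_i),\qquad h_i=(\bA\bY)_i+\tau t_i .
\]
We follow~\cite{Cha}. Let $S^{(i)}$ be $S(\tau)$ with $Y_i$ replaced by $0$. Since $\E[Y_i\mid\bY_{-i}]=\tanh h_i$,
\[
\E S(\tau)^2=\sum_it_i\,\E\big[(Y_i-\tanh h_i)(S(\tau)-S^{(i)})\big].
\]
Taylor's theorem gives
\[
|S(\tau)-S^{(i)}|\le1+\Big|\sum_jA_{ij}t_j\cosh^{-2}h_j\Big|+\sum_jA_{ij}^2 .
\]
Summing over $i$ yields $\E S(\tau)^2\le2n(1+L+L^2)$. At least half the indices satisfy $|(\bA\bY)_i|\le2L$, so $S'\le-cn$ on $[-B,B]$. Hence $|\hat\tau-\tau|\le|S(\tau)|/(cn)$, and $\E_\tau(\hat\tau-\tau)^2\le C_0/n$ for some $C_0=C_0(B,L)$.

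Let $\phi$ be $\DE$ or $\IE$. By Lemma~\ref{lem:rep}, $\int_{\mathbb R}|\phi'|\le4$. For $r\ge0$, Fubini's theorem and Chebyshev's inequality give
\[
\int_{-B}^B\E_\tau\int_{|x-\tau|\le|\hat\tau-\tau|+r}|\phi'(x)|\,dx\,d\tau
\le8r+8\int_0^\infty\min\Big(1,\frac{C_0}{nz^2}\Big)dz\le C(r+n^{-1/2}).
\]
Taking $r=0$ bounds the risk of $\phi(\hat\tau)$. For $r=(C_0/\gamma n)^{1/2}$, the interval $\phi([\hat\tau-r,\hat\tau+r])$ has coverage at least $1-\gamma$, and the display bounds its average length.

For the lower bound, let $\bA$ be the adjacency matrix of a maximum matching. Up to $O(1/n)$, each effect is a fixed nonconstant analytic function of $\tau$. Since $\operatorname{Var}(\bt^\top\bY)\le2n$, the laws at $\tau$ and $\tau+n^{-1/2}$ have Kullback--Leibler divergence at most $1$. Apply Le Cam's two-point bound, and integrate over an interval on which the derivative of that function does not vanish. \qed

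\subsection{Proof of Theorem~\ref{thm:upper}}

Put $\varphi(\tau)=\log Z_n(\tau,\bT,\bX)$. Changing $t_i$ changes $\log Z_n$ by at most $2|\tau|$, and changing $x_i$ changes it by at most $2\|\theta\|_\infty$. Coupling $\bT$ to $\bar\bT$ and applying Efron--Stein gives
\begin{equation}\label{eq:conc}
\E|\varphi(\tau)-F(\tau)|\le Cn(n^{-1/2}+\Delta),\qquad|\tau|\le B+1 .
\end{equation}
At parameter $\tau$, the variable $U=w\,\bT^\top\bY-\varphi(\tau+w)+\varphi(\tau)$ satisfies $\E e^U=1$, so $\E U_+\le1$. Convexity gives $F(\tau+w)-F(\tau)\le wF'(\tau+w)$. Together with~\eqref{eq:conc}, this yields
\[
\E\big(\bT^\top\bY-F'(\tau)\big)_+\le F'(\tau+w)-F'(\tau)+\frac{Cn}w(n^{-1/2}+\Delta).
\]
Using $-w$ bounds the negative part in the same way. Adding the two bounds and multiplying by $2/n$ proves~\eqref{eq:pointwise}. By Lemma~\ref{lem:rep}, the integral of $\DE(\tau+w)-\DE(\tau-w)$ is at most $8w$. Take $w=\min\{1,(n^{-1/2}+\Delta)^{1/2}\}$. \qed

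\subsection{Proof of Theorem~\ref{thm:hard}}

We use two known facts. For a $3$-regular graph $G$ on $V$ vertices, let
\[
e(G)=\frac1V\max_{\by\in\{\pm1\}^V}\Big(-\sum_{ij\in E(G)}y_iy_j\Big).
\]
This is an increasing affine function of the largest fraction of edges in a cut. It is unchanged by taking disjoint copies of $G$.
\begin{itemize}
\item[(F1)] There are constants $e_0<e_1$ such that it is $\mathsf{NP}$-hard to distinguish $3$-regular graphs with $e(G)\ge e_1$ from those with $e(G)\le e_0$~\cite{BK}. We call these \emph{yes} and \emph{no} instances.
\item[(F2)] Suppose that in an Ising model on a $3$-regular graph, each spin equals $+1$ with conditional probability at least $3/4$, whatever its neighbors. Then Glauber dynamics mixes rapidly by path coupling~\cite{BD}, also after fixing any set of spins. Hence in randomized polynomial time one can sample the model, and approximate its partition function, to any inverse polynomial accuracy~\cite{JVV}.
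\end{itemize}

\medskip\noindent\textbf{Curie--Weiss blocks.} A \emph{block} of size $k$, with coupling $\beta>0$ and field $h$, gives a configuration $\by$ of mean $M$ the weight $\exp(k\beta M^2/2+khM+\tau\bt^\top\by)$. Let $W(M)$ be the total weight of the configurations of mean $M$, and let $s$ be the mean of $\bt$ on the block. Define
\begin{gather*}
\Lambda_s(u)=\frac{1+s}2\log\big(2\cosh(u+\tau)\big)+\frac{1-s}2\log\big(2\cosh(u-\tau)\big),\\
g(x)=\Lambda_s(\beta x+h)-\frac{\beta x^2}2,\qquad\psi(\beta,\tau,s,h)=\max_{x\in\mathbb R}g(x).
\end{gather*}
Maximizers satisfy $x=\Lambda_s'(\beta x+h)\in(-1,1)$. The function $\psi$ is convex in $s$, and it is convex and $1$-Lipschitz in $h$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:block}
We have $W(M)\le e^{kg(M)}$. For every real $x$, the sum of $W(M)$ over $|M-\Lambda_s'(\beta x+h)|\le2/\sqrt k$ is at least $\frac12e^{kg(x)}$. In particular, $\log\sum_MW(M)=k\psi+O(\log k)$.
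\end{lemma}

\begin{lemma}\label{lem:transition}
Let $\tau_*=9/10$. There are $\beta_*,\beta_0>0$ with the following properties.
\begin{itemize}
\item[(i)] Near $(\beta_*,\tau_*,0,0)$ we have $\psi=\max(\psi^0,\psi^+,\psi^-)$, for three smooth functions which agree at that point. The difference $\delta=\psi^+-\psi^0$ satisfies $\partial_\beta\delta\ge c$, $\partial_h\delta\ge c$ and $\partial_\tau\delta\le-c$. If $s=0$ and $h\ge0$, then $\psi^+-\psi^-\ge ch$.
\item[(ii)] Let $\beta=\beta_0$, $h=0$ and $\tau$ be near $\tau_*$, and write $g_s$ for $g$. Then $g_s=g_0+sa$, where $a$ is odd, increasing and $\beta_0$-Lipschitz, with $|a|\le1$. There is a smooth function $\mu=\mu(\tau)\in(0,1)$ such that
\[
g_0(x)\le g_0(\mu)-c\,d(x)^2\quad\text{on }[-1,1],\qquad\text{where } d(x)=\big||x|-\mu\big|.
\]
Moreover $\alpha=a(\mu)$ is positive, and $\alpha/\mu^2$ has positive derivative at $\tau_*$.
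\end{itemize}
\end{lemma}

\noindent\textbf{The two phases.} All our networks contain two \emph{anchor} blocks of size $N=\lfloor n/4\rfloor$, with coupling $\beta_0$ and no field. Let $M_0,M_1$ be their outcome means, and $s_0,s_1$ their treatment means. All other terms of the energy depend on the anchors only through $(M_0,M_1)$. Let $R(M_0,M_1)$ be the log-weight of those terms after summing out the other units. It is defined on $[-1,1]^2$, and we write $\cL$ for its Lipschitz constant.

For $\sigma\in\{\pm1\}^2$, let $Z_\sigma$ be the total weight of the configurations with $\operatorname{sign}M_j=\sigma_j$ for $j=0,1$, where $\operatorname{sign}0=1$. The easy phase is $\sigma_0=\sigma_1$, and the hard phase is $\sigma_0\ne\sigma_1$. Put $\mu_0=\mu(\tau_*)/2$ and
\[
\cG=\{\by:M_0\ge\mu_0,\ M_1\ge\mu_0\}.
\]

\begin{lemma}\label{lem:anchors}
The following hold for $\tau$ near $\tau_*$.
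\begin{itemize}
\item[(i)] For every $\bt$ and $\sigma$,
\[
\log Z_\sigma=2Ng_0(\mu)+\alpha N(\sigma_0s_0+\sigma_1s_1)+R(\sigma\mu)+O\big(ns_0^2+ns_1^2+\cL^2/n+\log n\big).
\]
The part of $Z_\sigma$ with $\min_j|M_j|<\mu_0$ has log-weight at most this expression minus $cn$.
\item[(ii)] There is an absolute $c_1>0$ such that, if $\eta\ge n^{-1/2}$ and $s_0,s_1\in[\eta,3\eta]$, then
\[
\log\PP(\bY\notin\cG\mid\bt)\le-3c_1n\eta+\max_\sigma R(\sigma\mu)-R(\mu,\mu)+O(\cL\eta+\cL^2/n+\log n).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Write $d_j=d(M_j)$. By Lemmas~\ref{lem:block} and~\ref{lem:transition}, a pair $(M_0,M_1)$ with signs $\sigma$ has log-weight at most
\[
R(\sigma\mu)+\sum_{j=0,1}\Big[N\big(g_0(\mu)+\alpha\sigma_js_j-cd_j^2+\beta_0|s_j|d_j\big)+\cL d_j\Big].
\]
The terms involving $d_j$ are at most $-cNd_j^2/2+O(ns_j^2+\cL^2/n)$. Summing over at most $n^2$ pairs gives both upper bounds.

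For the lower bound, apply Lemma~\ref{lem:block} with $x=\sigma_j\mu$. Since $|\Lambda_s'-\Lambda_0'|\le|s|$, the configurations counted there satisfy $|M_j-\sigma_j\mu|\le|s_j|+2/\sqrt N$. If $|s_0|,|s_1|\le\mu_0$, they have the right signs, and on them $R$ differs from $R(\sigma\mu)$ by at most the stated error. Otherwise the error term is at least of order $n+\cL$, and a single configuration suffices.

(ii) For $s\in[0,1]$ and $x\in[-1,1]$, let $b_s(x)=\max g_s-g_s(x)$. Comparison with $g_s(\mu)=g_0(\mu)+s\alpha$ gives
\[
b_s(x)\ge c\,d(x)^2+s\big(\alpha-a(x)\big).
\]
Since $a(x)\le\alpha+\beta_0d(x)$ and $a(\mu_0)\le\alpha-c$, we obtain
\begin{equation}\label{eq:b}
d(x)\le C\big(s+\sqrt{b_s(x)}\big),\qquad\qquad b_s(x)\ge cs\quad\text{if }x<\mu_0 .
\end{equation}
By the first inequality, the log-weight of $(M_0,M_1)$ is at most
\[
N\sum_j\max g_{s_j}-\frac N2\sum_jb_{s_j}(M_j)+\max_\sigma R(\sigma\mu)+O(\cL\eta+\cL^2/n).
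\]
Outside $\cG$, the second sum is at least $c\eta$. By~\eqref{eq:b}, a maximizer of $g_{s_j}$ lies within $O(\eta)$ of $\mu$. Applying Lemma~\ref{lem:block} at these maximizers gives
$\log Z_n\ge N\sum_j\max g_{s_j}+R(\mu,\mu)-O(\cL\eta+1)$.
The claim follows.
\end{proof}

\noindent\textbf{The network.} Fix a small constant $\kappa>0$, and then a constant $\rho>0$ so small that $\omega=\sqrt\rho/\kappa^2$ is much smaller than $\kappa$. Implied constants below do not depend on $\kappa$, $\rho$, $p$ or the graph, and $n$ is large. Set
\[
\eta=n^{-1/2}+|p-\tfrac12|,\quad\varepsilon=\min(\sqrt{\kappa\eta},\rho),\quad v=n\varepsilon^2,\quad K=\lfloor\rho/\varepsilon\rfloor,\quad m=\lfloor n\varepsilon\rfloor .
\]
These satisfy
\begin{equation}\label{eq:scales}
\kappa\sqrt n\le v\le\kappa n\eta,\qquad\varepsilon\ge\rho\sqrt\eta,\qquad\rho/2\le K\varepsilon\le\rho .
\end{equation}
Given an instance of (F1) on $r$ vertices, take $n=r^4$. Let $G$ consist of $\lfloor v/r\rfloor$ disjoint copies of the instance, so that it has $V\in[v/2,v]$ vertices.

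For a large absolute constant $\ell$ and $1\le k\le K$, put
\[
\tau_k=\tau_*+k\ell\varepsilon,\qquad\tau_k'=\tau_k+\ell\varepsilon/2,\qquad I=\bigcup_{k=1}^K[\tau_k,\tau_k'] .
\]
Then $|I|\ge c\rho$ and $I\subset[\tau_*,\tau_*+2\ell\rho]\subset[0,1]$. By Lemma~\ref{lem:transition}(i), there is $\beta_k=\beta_*+O(\rho)$ with
\[
\delta\big(\beta_k,\tau_k,0,3\varepsilon\mu(\tau_k)\big)=0 .
\]

The network consists of the anchors, $K$ pairs of \emph{switch} blocks of size $m$, and the vertices of $G$. The remaining $n_0$ units are isolated. Writing $S_k,S_k'$ for the outcome means of the $k$th pair, define $\bA$ by
\begin{align}
\tfrac12\by^\top\bA\by={}&\frac{\beta_0N}2(M_0^2+M_1^2)\nonumber\\
&+m\sum_{k=1}^K\Big[\frac{\beta_k}2\big(S_k^2+S_k'^2\big)+\varepsilon(2M_0+M_1)S_k+\varepsilon(4M_0-M_1)S_k'\Big]\label{eq:network}\\
&-J\sum_{ij\in E(G)}y_iy_j+h_0(M_0+M_1)\sum_{i\in G}y_i-\lambda VM_0M_1 .\nonumber
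\end{align}
We ignore the diagonal, which contributes a constant. With $\bar e=(e_0+e_1)/2$, the absolute constants $J,h_0,\lambda$ are determined by
\[
J(e_1-e_0)=32,\qquad2h_0\mu_0=3J+2,\qquad\tfrac32J-2h_0\mu(\tau_*)+2\lambda\mu(\tau_*)^2=-J\bar e .
\]
Since $Km\le\rho n$ and $V\le\rho n$, the row sums of $\bA$ are bounded by an absolute constant $L$.

We have $R=P+Q+n_0\log(2\cosh\tau)$. Here $P$ is the log-weight of the switches, and $Q$ is that of the last line of~\eqref{eq:network}, each including its treatment terms. Also $\cL\le C(Km\varepsilon+V)\le C\rho n\varepsilon$.

The graph enters through the following estimate. For $\tau\in I$, every $\bt$, and either sign,
\begin{equation}\label{eq:graph}
\big|Q(\mu,-\mu)-Q(\pm\mu,\pm\mu)-JV(e(G)-\bar e)\big|\le4V,
\end{equation}
and $Q(-\mu,\mu)=Q(\mu,-\mu)$. Indeed, at $(\mu,-\mu)$ the maximum of the last line of~\eqref{eq:network} is $V(Je(G)+\lambda\mu^2)$. At $\pm(\mu,\mu)$ it is $V(2h_0\mu-\frac32J-\lambda\mu^2)$, because $2h_0\mu\ge3J$. In each case, $Q$ minus this maximum lies in $[-V,2V]$. Replacing $\mu(\tau_*)$ by $\mu(\tau)$ costs $O(\rho V)$. This proves~\eqref{eq:graph}.

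Every real number used by the reduction is obtained from elementary functions by maximization or bisection in one variable. We compute these numbers, and round $\bA$, to within $n^{-C}$ for a large $C$. This does not affect any estimate below.

\medskip\noindent\textbf{The switches.} A pair of switches feels the fields $\pm(3\varepsilon\mu,3\varepsilon\mu)$ in the easy phase and $\pm(\varepsilon\mu,5\varepsilon\mu)$ in the hard phase. Write $\psi_k(h)=\psi(\beta_k,\tau,0,h)$, and define
\[
\Psi_1(\tau)=2m\sum_k\psi_k(3\varepsilon\mu),\qquad
\Theta(\tau)=m\sum_k\big[\psi_k(\varepsilon\mu)+\psi_k(5\varepsilon\mu)-2\psi_k(3\varepsilon\mu)\big].
\]

\begin{lemma}\label{lem:switch}
On $I$ we have $0\le\Theta\le5v$. For each $k$, $\Theta(\tau_k)\ge cv$ and $\Theta(\tau_k')=O(\rho v)$. For $\tau\in I$ and uniform treatments,
\[
\E P(\sigma\mu)=\Psi_1(\tau)+\Theta(\tau)\,1\{\sigma_0\ne\sigma_1\}+O(\omega v).
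\]
\end{lemma}
\begin{proof}
Let $h\in[\varepsilon\mu,5\varepsilon\mu]$ and $s=0$. Then $\psi^+-\psi^-\ge c\varepsilon$, so $\psi_k=\psi^0+\delta_+$. By the choice of $\beta_k$,
\[
|\delta(\beta_k,\tau,0,h)|\ge c|\tau-\tau_k|-C\varepsilon ,
\]
with constants independent of $\ell$. Call $k$ \emph{far} if $|\tau-\tau_k|\ge\ell\varepsilon/2$. We choose $\ell$ so that $|\delta|\ge\varepsilon$ for far $k$. At most one index is not far, and at $\tau_k'$ all indices are far.

Each bracket in $\Theta$ lies in $[0,4\varepsilon]$, since $\psi_k$ is convex and $1$-Lipschitz. For far $k$ it is the second difference of one smooth branch, so it is $O(\varepsilon^2)$. The far indices thus contribute $O(Km\varepsilon^2)=O(\rho v)$. At $\tau=\tau_k$, the $k$th bracket equals $\delta(\beta_k,\tau_k,0,5\varepsilon\mu)+O(\varepsilon^2)\ge c\varepsilon$. This proves the claims on $\Theta$.

For the expectation, sign symmetry lets us assume that the fields are positive. The treatment mean $s$ of a switch has $\E s=0$ and $\E s^2=1/m$. Let $\gamma$ be the gap between the two largest branches at $s=0$, and let $b$ be the $s$-derivative of the largest. Regarding $\psi$ as a function of $s$, Taylor's theorem gives
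\[
\psi(s)\le\psi(0)+bs+Cs^2+(C|s|-\gamma)_+
\]
for small $s$. After enlarging $C$, this holds for all $s\in[-1,1]$. Since $(x-\gamma)_+\le x^2/\gamma$ and $\psi$ is convex,
\[
0\le m\big(\E\psi(s)-\psi(0)\big)\le C+C\min(\sqrt m,1/\gamma).
\]
For far $k$ we have $\gamma\ge c\varepsilon$. By Lemma~\ref{lem:block}, the total error is $O(K/\varepsilon+K\log n+\sqrt m)$. By~\eqref{eq:scales}, $K/\varepsilon\le\rho n/v\le\omega v$ and $\sqrt m\le\sqrt{\rho n}\le\omega v$, while $K\log n=o(v)$.
\end{proof}

The next lemma shows that the direct effect decides the instance.

\begin{lemma}\label{lem:signal}
There is a number $\vartheta$, computable in polynomial time, such that
\[
\frac1{|I|}\int_I\DE(\tau)\,d\tau\quad
\begin{cases}
\le\vartheta-c\kappa\varepsilon&\text{for a yes instance},\\
\ge\vartheta+c\kappa\varepsilon&\text{for a no instance}.
\end{cases}
\]
\end{lemma}
\begin{proof}
Let the treatments be uniform. Put $q(\tau)=\E Q(\mu,\mu)=\E Q(-\mu,-\mu)$ and $D(\tau)=\E Q(\mu,-\mu)-q(\tau)$. By~\eqref{eq:graph}, $D\ge6v$ for a yes instance and $D\le-6v$ for a no instance.

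By Efron--Stein, $R(\sigma\mu)$ has standard deviation at most $\sqrt{2Km+V}=O(\omega v)$. Also $\cL^2/n=O(\rho^2v)$ and $\E ns_j^2=O(1)$. Lemmas~\ref{lem:anchors}(i) and~\ref{lem:switch} therefore give
\begin{equation}\label{eq:F}
F(\tau)=\Psi(\tau)+q(\tau)+\Gamma_\tau\big(D(\tau)+\Theta(\tau)\big)+O(\omega v),
\end{equation}
where $\Psi=2Ng_0(\mu)+\Psi_1+n_0\log(2\cosh\tau)$ is explicit, and
\[
\Gamma_\tau(x)=\E\max\big\{\alpha N|s_0+s_1|,\ \alpha N|s_0-s_1|+x\big\}.
\]
The functions $q$ and $D$ are $O(v)$-Lipschitz in $\tau$. The function $\Gamma_\tau(x)$ is $1$-Lipschitz in $x$ and $O(\sqrt n)$-Lipschitz in $\tau$. Replacing $\tau_k'$ by $\tau_k$ in these three functions thus costs $O(\omega v)$. As $\Theta(\tau_k')=O(\rho v)$, we obtain
\begin{equation}\label{eq:increment}
(F-\Psi)(\tau_k)-(F-\Psi)(\tau_k')=\int_0^{\Theta(\tau_k)}\PP\big(\xi<D(\tau_k)+x\big)\,dx+O(\omega v),
\end{equation}
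where $\xi=\alpha(\tau_k)N(|s_0+s_1|-|s_0-s_1|)$.

The variable $\xi$ is symmetric, and $|\xi|\le2N|s_0|$. Since $v\ge\kappa\sqrt n$, the central limit theorem gives $\PP(|\xi|<v)\ge c\kappa$. Because $\Theta\le5v$, the integrand in~\eqref{eq:increment} is at least $\frac12+c\kappa$ for a yes instance, and at most $\frac12-c\kappa$ for a no instance.

Recall that $\Theta(\tau_k)\ge cv$ and that $\omega$ is much smaller than $\kappa$. The left side of~\eqref{eq:increment} is therefore at least $\frac12\Theta(\tau_k)+c\kappa v$ in the first case, and at most $\frac12\Theta(\tau_k)-c\kappa v$ in the second. Since $\DE=2F'/n$ and $|I|=K\ell\varepsilon/2$, the claim holds with
\[
\vartheta=\frac2{n|I|}\sum_{k=1}^K\Big[\Psi(\tau_k')-\Psi(\tau_k)-\frac12\Theta(\tau_k)\Big].\qedhere
\]
\end{proof}

\noindent\textbf{Simulating the data.} The map $(\bT,\bY)\mapsto(-\bT,-\bY)$ exchanges the designs $p$ and $1-p$. We may therefore assume $p\ge1/2$.

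\begin{lemma}\label{lem:simulate}
For each $\tau\in I$ there is a set $\cE_\tau$ of treatment vectors with the following properties.
\begin{itemize}
\item[(i)] Under the Bernoulli$(p)$ design, $\PP(\bT\in\cE_\tau)\ge c$.
\item[(ii)] For $\bt\in\cE_\tau$, $\PP(\bY\notin\cG\mid\bt)\le e^{-c\sqrt n}$.
\item[(iii)] The law of $(\bT,\bY)$ given $\bT\in\cE_\tau$ can be sampled in polynomial time, within total variation distance $1/n$.
\end{itemize}
\end{lemma}
\begin{proof}
With $c_1$ from Lemma~\ref{lem:anchors}, let
\[
\cE_\tau=\Big\{\bt:\ s_0,s_1\in[\eta,3\eta],\ \ \max_\sigma P(\sigma\mu)-P(\mu,\mu)\le c_1n\eta\Big\}.
\]

(i) The conditions on $s_0$, $s_1$ and $P$ are independent. Each $s_j$ has mean $2p-1$ and variance at most $1/N$. So $\PP(s_j\in[\eta,3\eta])\ge c$, by Chebyshev's inequality if $p-\frac12\ge10n^{-1/2}$, and by the central limit theorem otherwise.

Couple $\bT$ and $\bar\bT$ so that each coordinate differs with probability $p-\frac12$. The switches contain at most $2\rho n$ units. Indicating the treatments by a subscript, Efron--Stein gives
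\[
\E\big|P_{\bT}(\sigma\mu)-\E P_{\bar\bT}(\sigma\mu)\big|\le4\rho n\big(p-\tfrac12\big)+\sqrt{2\rho n}\le C\sqrt\rho\,n\eta .
\]
By Lemma~\ref{lem:switch}, the four values $\E P_{\bar\bT}(\sigma\mu)$ differ by $O(v)=O(\kappa n\eta)$. By Markov's inequality, the condition on $P$ holds with probability at least $1/2$.

(ii) On $\cE_\tau$, \eqref{eq:graph} gives $\max_\sigma R(\sigma\mu)-R(\mu,\mu)\le c_1n\eta+O(v)$. Lemma~\ref{lem:anchors}(ii) then bounds the log-probability by $-2c_1n\eta+O((\kappa+\rho)n\eta+\log n)\le-c_1\sqrt n$.

(iii) The weight of a configuration of a block depends only on the numbers of $+1$ outcomes among its treated and its untreated units. So we can compute $W$ and $P$, and sample a block, in polynomial time. In particular we can test membership in $\cE_\tau$, and draw $\bT$ by rejection.

By (ii), it suffices to draw $\bY$ conditioned on $\cG$. On $\cG$, the total field at a vertex of $G$ is at least $2h_0\mu_0-3J-1=1$, so (F2) applies. We can thus approximate the weight of each of the $O(n^2)$ pairs $(M_0,M_1)$ allowed by $\cG$, and draw a pair accordingly. Given the pair, the blocks, the graph and the isolated units are independent, and each can be sampled.
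\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
Suppose a polynomial time estimator has risk at most $c_*\sqrt\eta$ on $\mathcal A_n(L)$ for all large $n$. We may clip its output to $[-2,2]$. Given an instance of (F1), build the network~\eqref{eq:network}. Draw $\tau$ uniformly from $I$, simulate data by Lemma~\ref{lem:simulate}, and run the estimator.

Conditioning on $\cE_\tau$ increases the expected error by at most a constant factor. By~\eqref{eq:scales}, the expected output differs from $|I|^{-1}\int_I\DE$ by at most
\[
C\,\frac{B}{|I|}\,c_*\sqrt\eta+\frac Cn\le\frac{CBc_*}{\rho^2}\,\varepsilon+\frac Cn .
\]
Average $n$ independent runs. The sampling error is $O_{\PP}(n^{-1/2})=o_{\PP}(\varepsilon)$. If $c_*$ is a small enough multiple of $\kappa\rho^2/B$, then by Lemma~\ref{lem:signal}, comparing the average with $\vartheta$ decides the instance with probability $1-o(1)$. Hence $\mathsf{NP}\subseteq\mathsf{BPP}$. Finally, $\sqrt\eta\ge\frac12(n^{-1/4}+|p-\frac12|^{1/2})$.
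\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
The reduction computes $p$ and distinguishes two cases. We clip $\widehat\IE$ to $[-2,2]$.

\medskip\noindent\emph{Case 1: $|p-\frac12|>\frac14$.} Use the network~\eqref{eq:network}. For $\bt=\one$, apply Lemma~\ref{lem:anchors}(ii) with $1/2$ in place of $\eta$. Since $\cL=O(\rho n)$, the set $\cG$ has probability $1-e^{-cn}$. As in Lemma~\ref{lem:simulate}, we can therefore sample an outcome $\bY'$ under $\bt=\one$.

By Lemma~\ref{lem:rep}, the mean of $\frac2n\one^\top\bY'-2\widehat\IE$ is within $2\,\E|\widehat\IE-\IE(\tau)|$ of $\DE(\tau)$. Use this variable as the output in the proof of part (i). As $\eta\ge1/4$, a small enough constant risk decides the instance.

\medskip\noindent\emph{Case 2: $|p-\frac12|\le\frac14$.} Choose a large constant $\zeta$, then a small constant $w$, and then a small constant $\varepsilon$. Put $v=n\varepsilon^2$ and form $G$ as before. Let $\bA$ be the network~\eqref{eq:network} without switches, and with the extra term
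\[
\zeta V\,\frac{\alpha(\tau_*)}{\mu(\tau_*)^2}\,M_0M_1 .
\]
We keep the notation $Q$ for the log-weight without this term. Now $\cL=O(\zeta v)$, and the row sums remain bounded by an absolute constant.

Fix $\bu\in\{\pm1\}^n$ with mean $s_*$ on the first anchor and $-s_*$ on the second, where $Ns_*=\zeta V+O(1)$. The estimator receives the matrix $A_{ij}'=u_iu_jA_{ij}$. Multiplying treatments and outcomes coordinatewise by $\bu$ turns the model $\bA'$ into the model $\bA$. So, with $Z_n$ and $F$ referring to $\bA$, the indirect effect of $\bA'$ is
\begin{equation}\label{eq:IE}
\IE(\tau)=\frac1n\,\partial_\tau\big[\log Z_n(\tau,\bu)-F(\tau)\big].
\end{equation}

Let $\tau\in[\tau_*,\tau_*+w]$, where~\eqref{eq:graph} still holds, and put
\[
\chi(\tau)=\alpha(\tau)-\alpha(\tau_*)\mu(\tau)^2/\mu(\tau_*)^2 .
\]
Then $\chi(\tau_*)=0$, and $\chi(\tau_*+w)\ge cw$ by Lemma~\ref{lem:transition}(ii). We choose $w$ so that $2\zeta|\chi|\le1$ on the interval. The extra term lowers the log-weight of the hard phase, relative to the easy phase, by $2\zeta V(\alpha-\chi)$. If $|s_0|,|s_1|\le s_*$, the error in Lemma~\ref{lem:anchors}(i) is $O(\zeta^2\varepsilon^2v+\log n)$.

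Consider first the Bernoulli$(p)$ design or the uniform design. After multiplication by $\bu$, we have $|s_0|,|s_1|\le0.6s_*$ except with exponentially small probability. By Lemma~\ref{lem:anchors}(i) and~\eqref{eq:graph}, the hard phase then has relative log-weight at most
\[
1.2\,\zeta\alpha V-2\zeta\alpha V+CV\le-V .
\]
The same lemma shows that $\cG\cup(-\cG)$ carries all but an exponentially small mass. The data can therefore be simulated as in Lemma~\ref{lem:simulate}.

Now take $\bt=\bu$. The treatments add $2\zeta\alpha V+O(1)$ to the log-weight of $\sigma=(1,-1)$, and nothing to the easy phase. The net advantage of $(1,-1)$ is the difference of the $Q$ terms, plus $2\zeta V\chi$. By~\eqref{eq:graph}, the hard phase prevails for a yes instance, and the easy phase prevails for a no instance. Consequently
\[
\log Z_n(\tau,\bu)-F(\tau)=2\zeta V\chi(\tau)\,1\{\text{yes}\}+q_1(\tau)+O(\zeta^2\varepsilon^2v+\sqrt n).
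\]
Here $q_1$ is a difference of $Q$ terms, so it is $CV$-Lipschitz with $C$ independent of $\zeta$.

By~\eqref{eq:IE}, once $\varepsilon$ is small, the average of $\IE$ over $[\tau_*,\tau_*+w]$ is at least $(c\zeta-C)V/n$ for a yes instance. It is at most $CV/n$ for a no instance. For large $\zeta$, these bounds are separated by a positive constant. Averaging an estimator of small enough constant risk over simulated data decides the instance.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unknown}}

We may assume $p\ge1/2$. For large $n$, build the network~\eqref{eq:network} from $\lfloor v/6\rfloor$ copies of $K_{3,3}$. This graph is bipartite, so it is a yes instance. Let
\[
\cH_1(\by)=\tfrac12\by^\top\bA\by,\qquad\cH_2(\by)=\cH_1(\by)-n^2\,1\{\operatorname{sign}M_0\ne\operatorname{sign}M_1\}.
\]
For $\cH_1$, the left side of~\eqref{eq:increment} is at least $cv$. For $\cH_2$, formula~\eqref{eq:F} holds with $D-n^2$ in place of $D$, so that quantity is $O(\omega v)$. Summing over $k$, the two direct effects satisfy
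\[
\int_I|\DE_1-\DE_2|\,d\tau\ge\frac{cKv}n\ge c\rho\varepsilon\ge c\rho^2\sqrt\eta .
\]
For $\tau\in I$ and $\bt\in\cE_\tau$, both models give $\cG$ probability $1-o(1)$, and they agree conditionally on $\cG$. By Lemma~\ref{lem:simulate}, the two laws of $(\bT,\bY)$ have total variation distance at most $1-c$. The two expected errors of any estimator thus sum to at least $c|\DE_1(\tau)-\DE_2(\tau)|$. Integrating over $I$ completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{Aha} A. Aharony. Tricritical points in systems with random fields. \emph{Phys. Rev. B} 18, 1978.
\bibitem{BK} P. Berman and M. Karpinski. On some tighter inapproximability results. \emph{ICALP}, 1999.
\bibitem{BBCSV} I. Bez\'akov\'a, A. Blanca, Z. Chen, D. \v Stefankovi\v c and E. Vigoda. Lower bounds for testing graphical models: colorings and antiferromagnetic Ising models. arXiv:1901.07361.
\bibitem{BS24} S. Bhattacharya and S. Sen. Causal effect estimation under network interference with mean-field methods. arXiv:2407.19613.
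\bibitem{BS25} S. Bhattacharya and S. Sen. Causal inference under interference: computational barriers and algorithmic solutions. arXiv:2512.08252.
\bibitem{BKST} G. Blanc, C. Koch, C. Strassle and L.-Y. Tan. Computational-statistical tradeoffs from NP-hardness. arXiv:2507.13222.
\bibitem{BCSV} A. Blanca, Z. Chen, D. \v Stefankovi\v c and E. Vigoda. Hardness of identity testing for restricted Boltzmann machines and Potts models. arXiv:2004.10805.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BD} R. Bubley and M. Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. \emph{FOCS}, 1997.
\bibitem{Cha} S. Chatterjee. Estimation in spin glasses: a first step. \emph{Ann. Statist.} 35, 2007.
\bibitem{GKK} A. Galanis, A. Kalavasis and A. V. Kandiros. On sampling from Ising models with spectral constraints. \emph{APPROX/RANDOM}, 2024.
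\bibitem{GSV} A. Galanis, D. \v Stefankovi\v c and E. Vigoda. The complexity of approximating averages on bounded-degree graphs. arXiv:2004.09238.
\bibitem{HH} M. G. Hudgens and M. E. Halloran. Toward causal inference with interference. \emph{J. Amer. Statist. Assoc.} 103, 2008.
\bibitem{JVV} M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.
\bibitem{KHS} V. Kandiros, C. Harshaw and F. S\"avje. A design-based minimax theory for network experiments. arXiv:2608.04909.
\bibitem{KLR} F. Koehler, H. Lee and A. Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. \emph{COLT}, 2022.
\bibitem{Kun} D. Kunisky. Optimality of Glauber dynamics for general-purpose Ising model sampling and free energy approximation. \emph{SODA}, 2024.
\bibitem{LW} S. Li and S. Wager. Random graph asymptotics for treatment effect estimation under network interference. \emph{Ann. Statist.} 50, 2022.
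\bibitem{Pan} D. Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.
\bibitem{PW} B. Park and S. Wager. Treatment effect estimation under convergent network interference. arXiv:2603.25032.
\bibitem{SAH} F. S\"avje, P. M. Aronow and M. G. Hudgens. Average treatment effects in the presence of unknown interference. \emph{Ann. Statist.} 49, 2021.
\bibitem{SB} S. Shirani and M. Bayati. Causal message-passing for experiments with unknown and general network interference. \emph{Proc. Natl. Acad. Sci.} 121, 2024.
\bibitem{TFS} E. J. Tchetgen Tchetgen, I. R. Fulcher and I. Shpitser. Auto-g-computation of causal effects on a network. \emph{J. Amer. Statist. Assoc.} 116, 2021.
\bibitem{ZWJ} Y. Zhang, M. J. Wainwright and M. I. Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. arXiv:1402.1918.
\end{thebibliography}

\section*{Appendix}

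\subsection*{Proof of Lemma~\ref{lem:block}}

For a configuration $\by$ of mean $M$ and any real $x$,
\[
\frac{k\beta M^2}2+khM+\tau\bt^\top\by=\sum_i(\beta x+h+\tau t_i)y_i-\frac{k\beta x^2}2+\frac{k\beta}2(M-x)^2 .
\]
Let $\nu_x$ be the product measure with fields $\beta x+h+\tau t_i$. Summing over configurations gives
\[
W(M)=e^{kg(x)}\,e^{k\beta(M-x)^2/2}\,\nu_x(\by\text{ has mean }M).
\]
The choice $x=M$ gives the upper bound. Under $\nu_x$, the mean of $\by$ has expectation $\Lambda_s'(\beta x+h)$ and variance at most $1/k$. Chebyshev's inequality gives the lower bound. \qed

\subsection*{Proof of Lemma~\ref{lem:transition}}

Take $s=h=0$ and $\tau=\tau_*$. With $z=\cosh2u$ and $b=\cosh2\tau_*>2$,
\[
\Lambda_0(u)=\tfrac12\log(2z+2b),\qquad\Lambda_0''(u)=\frac{2(1+bz)}{(z+b)^2}.
\]
The $z$-derivative of the last expression has the sign of $b^2-2-bz$, which is positive at $z=1$. So on $[0,\infty)$, the function $\Lambda_0''$ first increases strictly and then decreases strictly to $0$. Define $\beta_*$ by
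\[
\frac1{\beta_*}=\max_{u>0}\frac{2(\Lambda_0(u)-\Lambda_0(0))}{u^2}>\Lambda_0''(0).
\]

For any $\beta$, we have $g'(0)=0$, and $g''$ is positive on at most one interval of $(0,\infty)$. To the right of that interval, $g''<0$. Hence $g$ has at most one positive local maximum, and $g''<0$ there. At $\beta=\beta_*$, the global maximizers are therefore $0$ and $\pm x_*$ for some $x_*>0$, and all three are nondegenerate. For $\beta>\beta_*$ we have $\max g>g(0)$, so there are exactly two global maximizers $\pm\mu$, both nondegenerate.

(i) By the implicit function theorem, the three maximizers at $\beta_*$ continue smoothly in $(\beta,\tau,s,h)$. Let $\psi^0,\psi^\pm$ be the values of $g$ there. By compactness, $\psi$ is their maximum near the base point. At that point the envelope theorem gives $\partial_\beta\delta=x_*^2/2$, $\partial_h\delta=x_*$, and
\[
\partial_\tau\delta=\frac{\sinh2\tau_*}{\cosh(2\beta_*x_*)+b}-\frac{\sinh2\tau_*}{1+b}<0 .
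\]
Also $\psi^+=\psi^-$ whenever $s=h=0$, and $\partial_h(\psi^+-\psi^-)=2x_*$ at the base point. The claims follow by continuity.

(ii) Here $a(x)=\frac12[\log\cosh(\beta_0x+\tau)-\log\cosh(\beta_0x-\tau)]$, which has the stated properties for $0<\tau\le1$. For any $\beta_0>\beta_*$, nondegeneracy and compactness give the smoothness of $\mu$ and the quadratic bound.

As $\beta_0\to\infty$, we have $g_0(x)=\beta_0(|x|-x^2/2)+O(1)$, so $\mu\to1$. Differentiating $\mu=\Lambda_0'(\beta_0\mu)$ in $\tau$ gives
\[
\mu'=\frac{\partial_\tau\Lambda_0'(\beta_0\mu)}{1-\beta_0\Lambda_0''(\beta_0\mu)}=O(e^{-\beta_0}).
\]
Thus $\alpha'=\mu+O(\beta_0|\mu'|)\to1$, and $(\alpha/\mu^2)'\to1$. Any large enough $\beta_0$ has the required properties. \qed

\end{document}
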